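\documentclass[a4paper, 10pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{A short proof of the classification of homogeneous coloured multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We give a short proof of Lockett and Truss's characterization of the countable homogeneous coloured multipartite graphs by their minimally omitted subgraphs. Their non-monic realization theorem is obtained from an observation about orbits. Their non-complication theorem, in its strong form for triangles, is obtained from a single lemma which compares two amalgamation problems one vertex at a time. The argument is the same for every number of parts.

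\section{Introduction}

A relational structure is \emph{homogeneous} when all isomorphisms between its finite substructures are induced by automorphisms. The countable homogeneous graphs were determined by Lachlan and Woodrow \cite{lachlan}, and the directed graphs by Cherlin \cite{cherlin}, who also raised the problem for graphs with several distinguished parts. When the parts contain no edges, this was solved by Jenkinson, Seidel and Truss \cite{jenkinson} for two edge colours, and by Lockett and Truss \cite{lockett} for any finite number. See \cite{brenner} for two parts which are unions of cliques, and \cite{truss} for ordered bipartite graphs.

Our purpose is to reprove the main theorem of \cite{lockett}, which appears below as Theorem~\ref{main}. Its hardest ingredient is the `non-complication theorem', according to which amalgamation is controlled by triangles on four parts. The original proof, which is the only one we know of, first settles the cases of three and four parts. It then takes a counterexample with fewest parts, normalizes it by means of several orderings and a search algorithm, and refutes it by a nested construction. A further argument gives the form of the theorem involving triangles. We replace all of this by Lemma~\ref{key} and a short deduction from it. We also give a more direct proof that minimally omitted graphs have at most one vertex in each part. The only result assumed in proving Theorem~\ref{main} is Fra\"iss\'e's Theorem.

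We take more than terminology from \cite{lockett}. The two devices used in Lemma~\ref{key}, doubling the ends of an edge, and splitting a vertex into two copies which are later identified, both occur in the proof of Theorem~6.1 there. The new points are the statement of the lemma, its induction on vertices, and the fact that the two problems being compared can be attached to the split vertex separately. Lemma~\ref{omission} and the sufficiency half of Theorem~\ref{main} were already short, and for these we essentially follow \cite{lockett}.

We fix a number $m$ of parts and, for distinct $i,j<m$, a finite non-empty set $C_{ij}=C_{ji}$ of \emph{colours}. A \emph{graph} consists of disjoint, possibly empty, \emph{parts} $V_0,\ldots,V_{m-1}$, with a colour $F(u,v)=F(v,u)\in C_{ij}$ on each \emph{edge} $uv$, where $u\in V_i$, $v\in V_j$ and $i\ne j$. There are no edges inside a part. Subgraphs are always induced, and embeddings preserve each part and each colour. Two vertices of the same part are \emph{joined alike} to a set $U$ if they send the same colour to each member of $U$ outside that part. A graph is \emph{monic} if no two of its vertices share a part. A \emph{triangle} is a monic with three vertices, and it is an \emph{$ijk$-triangle} if these lie in $V_i,V_j,V_k$.

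\subsection{Reduction to the generic case}

A graph is \emph{$m$-generic} if its parts are countably infinite and, given distinct $i,j$, a finite $U\subseteq V_i$ and a map $f:U\to C_{ij}$, some $z\in V_j$ satisfies $F(u,z)=f(u)$ for all $u\in U$. The main theorem concerns these graphs. We recall from \cite[Section~1.1]{lockett} why they are the essential case, although nothing below depends on this.

Any union of parts of a homogeneous graph is homogeneous. By the bipartite classification in \cite{jenkinson}, two non-empty parts of a countable homogeneous graph are joined in one colour, or by a perfect matching and its complement, or generically in the colours which occur. In the second case one part is a copy of the other up to renaming colours, and deleting or adjoining such a copy preserves homogeneity. Once these copies are deleted, a finite part is joined in a single colour to each other part, and it too can be deleted or adjoined freely. What remains is generic.

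\subsection{Ages and amalgamation}

A finite graph is \emph{realized} in $G$ if it embeds in $G$, and \emph{omitted} otherwise. The realized graphs form the class $Age(G)$. We write $O(G)$ for the family of \emph{minimally omitted} graphs, the omitted graphs all of whose proper subgraphs are realized. Families of graphs are considered up to isomorphism, and $Forb({\cal F})$ is the class of finite graphs in which no member of ${\cal F}$ embeds. Thus $Age(G)=Forb(O(G))$, and $O(G)$ is the only family of pairwise non-embeddable finite graphs with this property.

A non-empty class of finite graphs, closed under isomorphism and subgraphs, is an \emph{amalgamation class} if any two members with a common subgraph $A$, possibly empty, have embeddings into a third member which agree on $A$.

\begin{thm}[Fra\"iss\'e \cite{fraisse}] \label{fraisse}
The amalgamation classes are exactly the ages of the countable homogeneous graphs, and such a graph is determined up to isomorphism by its age.
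\end{thm}

\section{Non-monic realization}

In Sections 2--4, $G$ is a fixed homogeneous $m$-generic graph, and `realized' means realized in $G$. The first goal is the following result, which is \cite[Theorem~2.2 and Corollary~2.6]{lockett}.

\begin{thm} \label{monic}
All members of $O(G)$ are monics with at least three vertices. Hence a finite graph is realized as soon as all its monic subgraphs are.
\end{thm}

\subsection{Proving non-monic realization}

For finite $B\subseteq G$, a \emph{$B$-orbit} is an orbit on $G-B$ of the group of automorphisms fixing $B$ pointwise. By homogeneity, two vertices outside $B$ lie in the same $B$-orbit exactly when they are in the same part and are joined alike to $B$.

\begin{lem} \label{orbits}
For every finite $B\subseteq G$, all $B$-orbits are infinite.
\end{lem}

\begin{proof}
We use induction on $|B|$. The $\emptyset$-orbits are the parts. Assume the result for $B$, let $y\in V_j-B$, and suppose that $N\subseteq V_i$ is a finite $(B\cup\{y\})$-orbit. Let $X$ be the infinite $B$-orbit containing $N$. If $i=j$ then $N=X-\{y\}$, which is impossible. So $i\ne j$, and $N=\{x\in X:F(x,y)=c\}$ for some colour $c$.

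Pick $v\in X-N$, and an automorphism $g$ fixing $B$ pointwise with $v\in g(N)$. Then $F(v,y)\ne c=F(v,g(y))$, so $|C_{ij}|\ge2$. By genericity there is $z\in V_j$ which is joined to $N\cup\{v\}$ just as $y$ is, but differs from $y$ on some further vertex of $V_i$. Thus $z\ne y$, and $z\ne g(y)$ because $F(v,z)\ne c$.

Since $y$, $g(y)$ and $z$ lie in one part, homogeneity gives an automorphism $h$ which fixes $B\cup\{z\}$ pointwise and takes $y$ to $g(y)$. Then
\[
h(N)=\{x\in X:F(x,g(y))=c\}=g(N),
\]
so $v\in h(N)$. But $h$ fixes $z$, and all edges from $z$ to $N$ have colour $c$. Hence $F(v,z)=c$, a contradiction.
\end{proof}

The passage from infinite orbits to amalgamation without identifications is standard (see \cite{cameron}), and we include the argument.

\begin{cor} \label{strong}
Let $H_1,H_2$ be realized graphs which induce the same graph on their common vertices. Then the edges between $H_1-H_2$ and $H_2-H_1$ can be coloured so that the resulting graph on $H_1\cup H_2$ is realized.
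\end{cor}

\begin{proof}
Assume that $H_1\subseteq G$, and extend the inclusion of $H_1\cap H_2$ to an embedding of $H_2$, one vertex at a time. If $B$ is the image so far, then by homogeneity the possible images of the next vertex form a $B$-orbit. This is infinite, so we can choose an image outside $H_1$. Finally, read off the missing colours from $G$.
\end{proof}

To \emph{amalgamate} two realized graphs will mean to apply this corollary.

\begin{proof}[Proof of Theorem~\ref{monic}]
Suppose that $A\in O(G)$ has distinct vertices $u,v$ in one part, and amalgamate $A-\{u\}$ with $A-\{v\}$. There is no edge to colour, so $A$ is realized, a contradiction. Monics with at most two vertices are realized by genericity. The last assertion holds because every omitted graph contains a minimally omitted one.
\end{proof}

\section{Omission sets and diagrams}

A family of monics is a \emph{$C_{ij}$-cover set} if every colour in $C_{ij}$ appears on the edge between $V_i$ and $V_j$ in some member. A \emph{code} is a tuple
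\[
\Omega=(i,j,k,l;\,c_{ik},c_{il},c_{jk},c_{jl}),
\]
where $i,j,k,l$ are distinct and each $c_{pq}$ lies in $C_{pq}$. A monic \emph{agrees} with $\Omega$ if it has colour $c_{pq}$ between $V_p$ and $V_q$ for each of these four pairs $pq$ on which it has an edge.

A \emph{$C_{ij}^{kl}$-omission set} with code $\Omega$ is a $C_{ij}$-cover set whose members are $ijk$- or $ijl$-triangles agreeing with $\Omega$. A \emph{corresponding} $C_{kl}^{ij}$-omission set is a $C_{kl}$-cover set whose members are $ikl$- or $jkl$-triangles agreeing with the same $\Omega$. A $C_{ij}^{kl}$-omission set is \emph{based on triangles from} a family ${\cal A}$ if both some $ijk$-triangle and some $ijl$-triangle of ${\cal A}$ agree with its code.

It is convenient to express these notions in terms of the colours available for a single edge. Fix distinct $i,j$, and two formal vertices $x$ and $y$ in parts $V_i$ and $V_j$ respectively. A \emph{diagram} is a finite set $D$ of vertices in the other parts, together with a colouring of all edges of $D\cup\{x,y\}$ except $xy$. It need not be monic. Let $D[c]$ be the graph on $D\cup\{x,y\}$ obtained by giving $xy$ the colour $c$, and put
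\[
S(D)=\{c\in C_{ij}:D[c]\text{ is realized}\}.
\]
Each subset $B$ of $D$ is again a diagram, and $S(D)\subseteq S(B)$. Also $S(\emptyset)=C_{ij}$. For a one-vertex diagram we write $a$ in place of $\{a\}$.

\begin{lem} \label{basic}
Let $D$ and $E$ be disjoint diagrams.
\begin{enumerate}
\item[(i)] If the graphs $D\cup\{x\}$ and $D\cup\{y\}$ are realized, then $S(D)\ne\emptyset$.
\item[(ii)] $S(D)$ meets $S(E)$ if and only if the edges between $D$ and $E$ can be coloured so that $S(D\cup E)\ne\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), amalgamate the two graphs. For (ii), if $c\in S(D)\cap S(E)$, amalgamate $D[c]$ with $E[c]$. Conversely, $S(D\cup E)\subseteq S(D)\cap S(E)$.
\end{proof}

\begin{lem} \label{omission}
Let $\Omega$ be a code as above, and let $a\in V_k$ and $b\in V_l$ be the one-vertex diagrams whose edges to $x$ and $y$ have the colours listed in $\Omega$. Then $O(G)$ contains a $C_{ij}^{kl}$-omission set with code $\Omega$ if and only if $S(a)\cap S(b)=\emptyset$. In that case it also contains a corresponding $C_{kl}^{ij}$-omission set.
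\end{lem}

\begin{proof}
Omitted triangles are minimally omitted. So the first omission set exists exactly when, for every $c\in C_{ij}$, one of $a[c]$ and $b[c]$ is omitted, that is, when $S(a)\cap S(b)=\emptyset$. By Lemma~\ref{basic}(ii), this says that no realized four-vertex monic on $V_i,V_j,V_k,V_l$ agrees with $\Omega$. This last condition is unchanged on interchanging the pairs $ij$ and $kl$.
\end{proof}

Since $S(a)$ and $S(b)$ are non-empty by Lemma~\ref{basic}(i), an omission set in $O(G)$ automatically contains triangles of both kinds.

\section{Non-complication}

The next statement combines Theorem~6.1 and Lemma~6.2 of \cite{lockett}.

\begin{thm} \label{noncomp}
For every $C_{ij}$-cover set ${\cal A}\subseteq O(G)$, there are $k,l$ such that $O(G)$ contains a $C_{ij}^{kl}$-omission set based on triangles from ${\cal A}$.
\end{thm}

\subsection{Comparing two diagrams}

The following lemma says that whether two diagrams admit a common colour can be tested one vertex at a time.

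\begin{lem} \label{key}
Let $D,E$ be diagrams with $S(D)$ and $S(E)$ non-empty. If $S(D)$ meets $S(a)$ for every $a\in E$, then $S(D)$ meets $S(E)$.
\end{lem}

\begin{proof}
Take $D$ and $E$ disjoint, and use induction on $|E|$, the case $E=\emptyset$ being trivial. Let $a\in E$ and $B=E-\{a\}$. Choose colours
\[
c\in S(D)\cap S(B),\qquad d\in S(D)\cap S(a),\qquad e\in S(E)\subseteq S(B),
\]
where $c$ is supplied by the induction hypothesis. We shall build a realized graph containing $B$, $D$ and two versions of $a$, one correctly joined to $x$ and the other to $y$, which are joined alike to $B\cup D$.

\smallskip
\emph{Step 1: doubling $x$ and $y$.} For $P\in\{B,D\}$ and $t\in C_{ij}$, form $P^+[t]$ from $P[t]$ by adding vertices $x'\in V_i$ and $y'\in V_j$, joined to $P$ as $x$ and $y$ are, and giving $xy'$, $x'y$ and $x'y'$ the colour $c$. Each monic subgraph of $P^+[t]$ embeds in $P[t]$ or $P[c]$. So $B^+[e]$ and $D^+[d]$ are realized, by Theorem~\ref{monic}.

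Amalgamate $B^+[e]$ with $E[e]$ over $B[e]$, and call the result $H_B$. Let $\alpha$ and $\beta$ be the colours which $x'a$ and $y'a$ receive. Now take the subgraph of $H_B$ on $\{x,x',y,y',a\}$ and recolour $xy$ by $d$. Of its four triangles only $\{x,y,a\}$ is affected, and this becomes $a[d]$, which is realized. So the recoloured graph is realized, by Theorem~\ref{monic}. Amalgamate it with $D^+[d]$ over $\{x,x',y,y'\}$, and call the result $H_D$. The four edges from $a$ to $x,x',y,y'$ have the same colours in $H_D$ as in $H_B$.

\smallskip
\emph{Step 2: splitting $a$.} For $P\in\{B,D\}$, form $K_P$ from $P[c]$ by adding two vertices $u,w$ in the part of $a$. Join both to $P$ as $a$ is joined to $P$ in $H_P$, and put
\[
F(x,u)=F(x,a),\quad F(y,u)=\beta,\qquad F(x,w)=\alpha,\quad F(y,w)=F(y,a).
\]
Then $K_P-\{w\}$ and $K_P-\{u\}$ embed in $H_P$, by the maps which fix $P$ and send
\[
(x,y,u)\mapsto(x,y',a)\qquad\text{and}\qquad(x,y,w)\mapsto(x',y,a)
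\]
respectively. No monic contains both $u$ and $w$, so $K_P$ is realized. The graphs $K_B$ and $K_D$ agree on their common vertices $x,y,u,w$. Amalgamate them to obtain $K$.

\smallskip
\emph{Step 3: identifying $u$ and $w$.} Make $D\cup E$ into a diagram by colouring the edges between $D$ and $B$ as in $K$, and those between $D$ and $a$ as in $H_D$. Then $D\cup E\cup\{x\}$ embeds in $K$ by $a\mapsto u$, and $D\cup E\cup\{y\}$ embeds in $K$ by $a\mapsto w$, all other vertices being fixed. By Lemma~\ref{basic}, $S(D\cup E)\ne\emptyset$, and so $S(D)$ meets $S(E)$.
\end{proof}

\subsection{Proving non-complication}

\begin{proof}[Proof of Theorem~\ref{noncomp}]
For each $c\in C_{ij}$ choose a member of ${\cal A}$ having colour $c$ between $V_i$ and $V_j$, and write it as $E_c[c]$, where the diagrams $E_c$ are disjoint. They are non-empty by Theorem~\ref{monic}. Since $E_c[c]$ is minimally omitted, $c\notin S(E_c)$, while $S(E_c)\ne\emptyset$ by Lemma~\ref{basic}(i). Let $a_1,\ldots,a_n$, where $n\ge0$, list those $E_c$ which have just one vertex, that is, which come from triangles. We claim that two of the sets $S(a_s)$ are disjoint.

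Suppose not. Then for each $s\le n$ we can make $D_s=\{a_1,\ldots,a_s\}$ into a diagram with $S(D_s)\ne\emptyset$. This is trivial for $s=0$. Given $D_s$ with $s<n$, Lemma~\ref{key} with $D=\{a_{s+1}\}$ and $E=D_s$ shows that $S(a_{s+1})$ meets $S(D_s)$, and Lemma~\ref{basic}(ii) gives $D_{s+1}$.

We may therefore choose a diagram $D$ containing all the diagrams $a_s$, with $S(D)$ non-empty and as small as possible. Take $c\in S(D)$, and let $E$ be a copy of $E_c$ disjoint from $D$. As $c$ lies in every $S(a_s)$ but not in $S(E)$, we have $|E|\ge2$. So for each $a\in E$ the triangle $a[c]$ is a proper subgraph of $E[c]$, whence $c\in S(D)\cap S(a)$. By Lemma~\ref{key}, $S(D)$ meets $S(E)$. Lemma~\ref{basic}(ii) now gives a diagram $D\cup E$ with
\[
\emptyset\ne S(D\cup E)\subseteq S(D)\cap S(E)\subseteq S(D)-\{c\},
\]
contrary to the choice of $D$. This proves the claim.

Thus two triangles of ${\cal A}$ have diagrams $a\in V_k$ and $b\in V_l$ with $S(a)\cap S(b)=\emptyset$. If $k=l$, then $\{a,b,x\}$ and $\{a,b,y\}$ are realized by genericity, so $S(a)$ meets $S(b)$ by Lemma~\ref{basic}. Hence $k\ne l$, and Lemma~\ref{omission} provides a $C_{ij}^{kl}$-omission set in $O(G)$ based on these two triangles.
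\end{proof}

\section{The characterization of homogeneous $m$-generic graphs}

We can now prove \cite[Theorem~7.1]{lockett}. We include non-monic realization in the statement, so that it accounts for every homogeneous $m$-generic graph.

\begin{thm}[Lockett and Truss] \label{main}
For a family ${\cal F}$ of pairwise non-embeddable finite graphs, $Forb({\cal F})$ is the age of a homogeneous $m$-generic graph $G$ if and only if the members of ${\cal F}$ are monics with at least three vertices and
\begin{enumerate}
\item[(i)] whenever ${\cal F}$ contains a $C_{ij}^{kl}$-omission set, it contains a corresponding $C_{kl}^{ij}$-omission set;
\item[(ii)] whenever ${\cal F}$ contains a $C_{ij}$-cover set ${\cal A}$, it contains, for some $k,l$, a $C_{ij}^{kl}$-omission set based on triangles from ${\cal A}$.
\end{enumerate}
The graph $G$ is then unique up to isomorphism, and $O(G)={\cal F}$.
\end{thm}

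\begin{proof}
If $G$ exists then ${\cal F}=O(G)$, by pairwise non-embeddability. The conditions follow from Theorem~\ref{monic}, Lemma~\ref{omission} and Theorem~\ref{noncomp}, and uniqueness from Theorem~\ref{fraisse}.

Conversely, assume the conditions. We show that members of $Forb({\cal F})$ can be amalgamated within the class without identifying vertices. By adding one vertex at a time, it is enough to treat $A\cup\{x\}$ and $A\cup\{y\}$ in $Forb({\cal F})$, with common subgraph $A$. If $x$ and $y$ share a part, the union has no new monic subgraph, and so lies in $Forb({\cal F})$.

So let $x\in V_i$ and $y\in V_j$ with $i\ne j$, and suppose that every colour for $xy$ creates a copy of a member of ${\cal F}$. Choose one such copy for each colour. Each contains $x$ and $y$, so together they form a $C_{ij}$-cover set. By (ii), ${\cal F}$ contains a $C_{ij}^{kl}$-omission set based on two of the chosen copies, say the triangles $\{x,y,a\}$ and $\{x,y,b\}$, where $a,b\in A$ lie in $V_k,V_l$ respectively. Its code lists the colours of $xa,xb,ya,yb$. By (i), ${\cal F}$ contains a corresponding $C_{kl}^{ij}$-omission set. Some member of this has colour $F(a,b)$ between $V_k$ and $V_l$, and is therefore isomorphic to $\{x,a,b\}$ or to $\{y,a,b\}$. This is impossible, since $A\cup\{x\}$ and $A\cup\{y\}$ lie in $Forb({\cal F})$.

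By Theorem~\ref{fraisse}, $Forb({\cal F})$ is the age of a countable homogeneous graph $G$. Each member of ${\cal F}$ meets at least three parts, so $G$ realizes every finite graph on at most two parts. Hence its parts are infinite, and homogeneity supplies the vertices required for $m$-genericity.
\end{proof}

\begin{rem}
Pairwise non-embeddability and the lower bound of three vertices are standing conventions in \cite{lockett} (see Section~1.2 and Remark~2.1 there), though they are not repeated in its Theorem~7.1. Both are needed. Forbidding an edge removes a colour, which contradicts genericity. Also, suppose that $|C_{01}|\ge2$, and that ${\cal F}$ consists of a $012$-triangle $T$ and all the monics on $V_0,\ldots,V_3$ which extend it. Then $Forb({\cal F})=Forb(\{T\})$ is the age of a homogeneous $m$-generic graph, yet ${\cal F}$ contains a $C_{23}$-cover set with no triangles. The proof of sufficiency makes no use of non-embeddability.
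\end{rem}

\end{document}
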